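\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.75cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\NO}{\mathsf{NO}}
\newcommand{\Pl}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tL}{\widetilde{L}}

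\title{Integrality of Newton--Okounkov bodies for Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each reduced plabic graph $G$ for the Grassmannian $\Gr(k,n)$ has a Newton--Okounkov body, constructed by Rietsch--Williams. It is a rational polytope, but not always a lattice polytope. We determine, for all $k$ and $n$, exactly when it is one. The only obstruction is an explicit configuration of three face labels of $G$, which we call a triangle.

A triangle produces a half-integral vertex, which we construct from three lines in a plane. When there is no triangle, we colour double dimers to show that every leading exponent in degree two is a sum of two leading exponents of minors. A Poisson bracket then controls all higher degrees. In particular, integrality is decided on the faces that correspond to coordinate copies of $\Gr(3,6)$ and, for fixed $k\geq 3$, it fails for almost all plabic graphs as $n\to\infty$.
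\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background}

Let $R=\bigoplus_{r\geq0}R_r$ be the homogeneous coordinate ring of $\Gr(k,n)$. It is generated by the minors $\Delta_I$, where $I$ runs over the $k$-subsets of $[n]=\{1,\dots,n\}$. A reduced plabic graph $G$ for the top positroid cell gives a torus chart on $\Gr(k,n)$, called the network chart \cite{Pos}. Rietsch--Williams \cite{RW} took leading exponents in this chart to define a valuation $\val$ on $R$, and hence a Newton--Okounkov body
\[
 \NO(G)=\overline{\operatorname{ConvHull}}\ \bigcup_{r\geq1}\tfrac1r\val(R_r\smallsetminus 0).
\]
They proved that $\NO(G)$ is a rational polytope whose lattice points are the $\val(\Delta_I)$. We write $\Pl(G)$ for the convex hull of these lattice points.

For special choices of $G$, the body $\NO(G)$ is a familiar lattice polytope, such as a Gelfand--Tsetlin polytope \cite{RW} or an FFLV polytope \cite{FF}. When $k=2$, it is always a lattice polytope \cite{NU,BFFHL}. However, two of the $34$ plabic graphs for $\Gr(3,6)$ give bodies with a non-integral vertex \cite[\S9]{RW}, and the corresponding initial ideals of the Pl\"ucker ideal are not prime (see \cite{BFFHL,Bo}). Bossinger \cite{Bo} extended these two examples to a class of graphs with non-integral body on larger Grassmannians. Mohammadi--Shaw \cite{MoS} found an analogous `hexagonal' obstruction for the degenerations that come from matching fields.

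This leaves the problem of deciding which $G$ give lattice polytopes. To our knowledge, the literature answers it only for $\min(k,n-k)\leq2$ and, by computer, for small Grassmannians. In this paper we solve it for all $k$ and $n$.

\subsection{Triangles of face labels}

The faces of $G$ are labelled by the members of a maximal weakly separated collection $\cS$ of $k$-subsets of $[n]$, and every such collection arises from some $G$ \cite{OPS}. Our criterion is stated in terms of $\cS$.

Think of $b\in\ZZ_n$ as the \emph{position} between the elements $b$ and $b+1$. For $k$-subsets $J$ and $U$, the function
\[
 b\longmapsto \bigl|U\cap[1,b]\bigr|-\bigl|J\cap[1,b]\bigr|
\]
is well defined on $\ZZ_n$. Denote its maximum by $\kappa(J,U)$, and call the set $C(J,U)\subseteq\ZZ_n$ on which the maximum is attained the \emph{contact set}. A \emph{peak} of $U$ is a position $c$ with $c\notin U$ and $c+1\in U$.

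\begin{definition}\label{def:triangle}
Three labels $J_1,J_2,J_3$ form a \emph{triangle} if there is a $k$-subset $U$, not necessarily in $\cS$, with three distinct peaks $c_1,c_2,c_3$ in cyclic order, such that the following holds. Let $E_i$ be the arc of positions strictly between $c_i$ and $c_{i+1}$, for $i\in\ZZ_3$. Then, whenever $\{i,j,l\}=\{1,2,3\}$, the set $C(J_i,U)$ is contained in $E_j\cup E_l$ and meets both $E_j$ and $E_l$.
\end{definition}

For example, when $(k,n)=(3,6)$, the labels $146$, $236$, $245$ form a triangle, with $U=135$. Our main result is as follows.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item\label{it:lattice} $\NO(G)$ is a lattice polytope.
\item\label{it:hull} $\NO(G)=\Pl(G)$.
\item\label{it:two} For every non-zero $f\in R_2$, there are $I,I'$ with $\val(f)=\val(\Delta_I\Delta_{I'})$.
\item\label{it:tri} No three face labels of $G$ form a triangle.
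\end{enumerate}
When these conditions fail, $\NO(G)$ has a non-integral vertex of the form $\frac12\val(f)$, for some $f\in R_2$.
\end{theorem}

\subsection{Lattice chains, double dimers and brackets}

The proof has three parts. In Section~\ref{sec:vertex}, we build a non-integral vertex from a triangle (Proposition~\ref{prop:vertex}). Here we use the theorem of Jensen--King--Su \cite{JKS} that the values of $\val$ are the $\kappa$-invariants of certain Cohen--Macaulay modules, which we treat as chains of lattices.

In Section~\ref{sec:dimers}, we show that (\ref{it:tri}) implies (\ref{it:two}). Exponents in degree two are double dimers, and splitting a leading exponent into two leading exponents of minors amounts to properly $2$-colouring some hypergraphs. A failure of the colouring yields a triangle (Lemma~\ref{lem:colour}). The grouping of double dimers by type is that of Lam's Temperley--Lieb immanants \cite{Lam}, which go back to Rhoades--Skandera \cite{RS}.

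In Section~\ref{sec:bracket}, we pass from degree two to all degrees, by repeatedly taking brackets with minors whose valuations lie on a fixed facet of $\Pl(G)$ (Proposition~\ref{prop:cone}). The bracket is a homogeneous version of the Poisson bracket of Gekhtman--Shapiro--Vainshtein \cite{GSV}. We give it by a local formula, in the manner of Fock--Rosly \cite{FR} and Goncharov--Kenyon \cite{GK}, and prove the properties that we need.

\subsection{Faces, degenerations and counting}

In Section~\ref{sec:cons}, we draw three consequences. Integrality can be tested on the faces of $\NO(G)$ that involve only six indices (Corollary~\ref{cor:faces}). The Gr\"obner degeneration of $\Gr(k,n)$ determined by $G$ is irreducible and generically reduced precisely when there is no triangle (Corollary~\ref{cor:groebner}). For fixed $k\geq3$, the proportion of collections $\cS$ that give lattice polytopes is $O(n^{-3})$ (Corollary~\ref{cor:rare}).

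Note that Theorem~\ref{thm:main} concerns the polytope and the values in degree two. We do not decide whether, in the absence of triangles, the $\val(\Delta_I)$ also generate the value monoid in degrees three and higher.

\subsection{Notation and conventions}

We assume $2\leq k\leq n-2$ and use the conventions of \cite[\S7]{JKS} for labels. The graph $G$ is reduced, with trip permutation $i\mapsto i+k$, and has no leaves. Its internal vertices, which we call \emph{nodes}, are properly coloured black and white. It has boundary edges $e_1,\dots,e_n$, each with just one node.

We identify faces with their labels. The boundary face between $e_b$ and $e_{b+1}$ is the cyclic interval $B_b=[b+1,b+k]$. The other faces are \emph{interior}, and each of them is bounded by a cycle. We write $\one_X$ for the indicator function of a set $X$.

\section{Matchings, profiles and lattice chains}\label{sec:prelim}

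This section sets out the known results that we use, in a form suited to our arguments.

\subsection{Height functions}

Let $\MM$ be the lattice of integer functions $\mu$ on the edges of $G$ whose sum over the edges at a node is the same for all nodes. This sum is the \emph{degree} $\deg\mu$. A \emph{matching} is a non-negative element of degree~$1$. We also regard it as a set of edges. A matching $m$ has a boundary value $\partial m$, which is a $k$-subset of $[n]$, and whether $b\in\partial m$ is determined by $m(e_b)$ and determines it. The network chart is the embedding of graded rings
\begin{equation}\label{eq:chart}
 R\subseteq\CC[\MM],\qquad \Delta_I=\sum_{\partial m=I}x^m.
\end{equation}

Each edge $e$ is crossed by an arrow of the dual quiver, from a \emph{tail} face $e^-$ to a \emph{head} face $e^+$. These arrows form an oriented cycle around each node, and they point alternately in and out around each interior face. We call $e$ an \emph{incoming} edge of $e^+$.

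For a suitable matching $m_*$ and one of the two orientations of the quiver, the exponent $\wt(m)\in\ZZ^{\cS}$ with which $m$ appears in the flow polynomials of \cite{RW} is the solution $h$ of
\begin{equation}\label{eq:height}
 \mu(e)=h(e^+)-h(e^-)+(\deg\mu)\,m_*(e)
\end{equation}
for $\mu=m$, normalised by $h(B_0)=0$ (see \cite[\S7]{JKS}). We fix these choices. For any $\mu\in\MM$, a solution $h$ of \eqref{eq:height} exists and is unique up to a constant. We call it a \emph{height function} of $\mu$, and write $\wt(\mu)$ for the one that vanishes at $B_0$.

For a face $J$, let $y_J\in\MM$ be the element of degree $0$ with height function $\one_J$. It is $1$ on the incoming edges of $J$ and $-1$ on its other edges. Let $\MM_+$ be the monoid generated by the $y_J$ for interior $J$, and write $\mu\leq\mu'$ if $\mu'-\mu\in\MM_+$. A non-negative $\mu$ is \emph{lowerable} at an interior face $J$ if $\mu-y_J$ is non-negative, that is, if $\mu$ is positive on every incoming edge of $J$.

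By the \emph{exponents} of $f\in\CC[\MM]$ we mean those of its non-zero terms. For $f\in R_r\smallsetminus0$, the valuation $\val(f)$ is the exponent of $f$ for which $\wt$ is lexicographically least. In particular, $\val(f)$ is a minimal exponent of $f$ for $\leq$. We regard $\NO(G)$ and $\Pl(G)$ as subsets of the degree~$1$ hyperplane in $\MM\otimes\RR$.

\subsection{Profiles}

A \emph{profile} of a $k$-subset $I$ is a function $p\colon\ZZ\to\ZZ$ with
\[
 p(b)-p(b-1)=\begin{cases}0&\text{if } b\in I \pmod n,\\ 1&\text{otherwise.}\end{cases}
\]
Let $p_I$ be the profile with $p_I(0)=0$. For any profile $p$, the function $p_J-p$ is periodic, and we set $\kappa(J,p)=\max(p_J-p)$. Thus $\kappa(J,U)=\kappa(J,p_U)$, and $C(J,U)$ is the set where this maximum is attained. If $p$ is a profile of $U$ and $E\subseteq\ZZ_n$ is such that $p+\one_E$ is also a profile, then
\begin{equation}\label{eq:raise}
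 \kappa(J,p+\one_E)=\begin{cases}\kappa(J,p)-1&\text{if } C(J,U)\subseteq E,\\ \kappa(J,p)&\text{otherwise.}\end{cases}
\end{equation}
Since $p_{B_b}$ has slope $1$ on $[b+k-n,b]$ and slope $0$ on $[b,b+k]$, we also have
\begin{equation}\label{eq:frozen}
 \kappa(B_b,p)=p_{B_b}(b)-p(b).
\end{equation}

\begin{theorem}[{\cite[Thm.~12.1, Cor.~12.4, Thm.~15.1, Lem.~17.6]{RW}}]\label{thm:RW}
\leavevmode
\begin{enumerate}
\item\label{it:RW1} The matchings with boundary value $I$ have a least element $m_I$ for $\leq$. Each of the others is lowerable at some interior face.
\item\label{it:RW2} $\wt(m_I)(J)=\kappa(J,I)$, for all $J\in\cS$.
\item\label{it:RW3} The values of $\val$ on homogeneous elements are the lattice points of a rational polyhedral cone, whose degree~$1$ slice is $\NO(G)$.
\end{enumerate}
\end{theorem}

Part (\ref{it:RW1}) rests on \cite{Pr} and \cite[App.~B]{MS}. For (\ref{it:RW2}) in the present conventions, see \cite[Thm.~14.1]{JKS}. Note that $\val(\Delta_I)=m_I$.

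Let $h$ be a height function of a matching $m$. On boundary faces, $h$ agrees with a height function of $m_{\partial m}$. Hence, by \eqref{eq:frozen}, the function $p(b)=p_{B_b}(b)-h(B_b)$ is a profile of $\partial m$, which we call the \emph{boundary profile} of $h$. By Theorem~\ref{thm:RW},
\begin{equation}\label{eq:minimal}
 h\geq\kappa(-,p),\ \text{with equality if and only if $m$ is nowhere lowerable.}
\end{equation}
Also, as the matchings $m_{e^+}$ and $m_{e^-}$ take values in $\{0,1\}$ on the edge $e$, we deduce from \eqref{eq:height} and Theorem~\ref{thm:RW}(\ref{it:RW2}) that
\begin{equation}\label{eq:adjacent}
 p_{e^-}\leq p_{e^+}+m_*(e)\leq p_{e^-}+1 .
\end{equation}

\subsection{Lattice chains}

A \emph{chain} of rank $r$ is a sequence $L_\bullet=(L_b)_{b\in\ZZ}$ of $\CC[[t]]$-lattices in $\CC((t))^r$ such that
\[
 L_{b-1}\subseteq L_b\subseteq t^{-1}L_{b-1}\quad\text{and}\quad L_{b+n}=t^{k-n}L_b .
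\]
Write $\vol L$ for the index of a lattice $L$ relative to a fixed one, so that $\vol L-\vol L'=\dim L/L'$ when $L'\subseteq L$. Set
\[
 L_J=\bigcap_b t^{p_J(b)}L_b ,
\]
and let $\mu(L_\bullet)\in\MM$ be the element of degree $r$ with height function $J\mapsto-\vol L_J$.

A chain is the same thing as a rank~$r$ Cohen--Macaulay module $M$ over the algebra $C(k,n)$ of \cite{JKS}, with the arrows $x_b$ acting as the inclusions. Restriction to the vertex $0$ identifies $\operatorname{Hom}(M_J,M)$ with $L_J$, where $M_J$ is the rank~$1$ module labelled by $J$. So the invariant $\kappa(M_J,M)$ of \cite[\S4]{JKS} is $\dim L_0/L_J$, and we can state the results that we need from \cite{JKS} as follows.

\begin{theorem}\label{thm:JKS}
\leavevmode
\begin{enumerate}
\item\label{it:JKS1} $\val(R_r\smallsetminus0)=\{\mu(L_\bullet): L_\bullet\text{ is a chain of rank }r\}$.
\item\label{it:JKS2} The $m_J$, for $J\in\cS$, form a basis of $\MM$.
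\item\label{it:JKS3} Let $b_{JK}$ be the number of arrows from $J$ to $K$ minus the number from $K$ to $J$. The rows $(b_{JK})_{K\in\cS}$, for interior $J$, are linearly independent.
\end{enumerate}
\end{theorem}

Here (\ref{it:JKS1}) is \cite[Thm.~14.5 and its proof]{JKS}, while (\ref{it:JKS2}) and (\ref{it:JKS3}) are contained in \cite[Rem.~5.1, Prop.~5.5, Prop.~5.9]{JKS}.

\section{Triangles and half-integral vertices}\label{sec:vertex}

We begin by comparing a chain with a fixed $k$-subset $U$. Given a chain $L_\bullet$, set
\begin{equation}\label{eq:tilde}
 \tL_b=t^{p_U(b)}L_b\quad\text{and}\quad
 \tL_J=t^{-\kappa(J,U)}L_J=\bigcap_b t^{\,p_J(b)-p_U(b)-\kappa(J,U)}\,\tL_b .
\end{equation}
Then $\tL_b$ depends only on $b\in\ZZ_n$. The slopes of $p_{B_b}$ show that $L_{B_b}=t^{p_{B_b}(b)}L_b$, and so $\tL_{B_b}=\tL_b$, by \eqref{eq:frozen}.

\begin{lemma}\label{lem:nested}
Let $L_\bullet$ be a chain of rank $r$ and $\mu=\mu(L_\bullet)$. For each edge $e$, we have $0\leq\mu(e)\leq r$. Furthermore, one of $\tL_{e^+}$, $\tL_{e^-}$ contains the other, with codimension $|\mu(e)-r\,m_U(e)|$.
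\end{lemma}

\begin{proof}
By \eqref{eq:adjacent}, we have $tL_{e^-}\subseteq t^{m_*(e)}L_{e^+}\subseteq L_{e^-}$. By \eqref{eq:height}, the second inclusion has codimension $\mu(e)$, which gives the bounds. Since $m_U(e)=\kappa(e^+,U)-\kappa(e^-,U)+m_*(e)$, rescaling gives
\[
 t\tL_{e^-}\subseteq t^{m_U(e)}\tL_{e^+}\subseteq\tL_{e^-}.
\]
If $m_U(e)=0$, the claim follows from the second inclusion. If $m_U(e)=1$, it follows from the first.
\end{proof}

A \emph{double dimer} is a non-negative element $u\in\MM$ of degree $2$. The edges with $u(e)=1$ form disjoint \emph{curves}, each of which is either a \emph{loop} or a \emph{path} joining two boundary edges.

\begin{proposition}\label{prop:vertex}
Suppose that $J_1,J_2,J_3\in\cS$ form a triangle, with $U$ and $c_1,c_2,c_3$ as in Definition~\ref{def:triangle}. Then there is a $u\in\val(R_2\smallsetminus0)$ such that $u/2$ is a vertex of $\NO(G)$, with $u(e_b)=1$ for the six indices $b=c_i,\,c_i+1$ and $u(e_b)=2m_U(e_b)$ for all other $b$.
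\end{proposition}

\begin{proof}
Given a lattice $L\subseteq\CC((t))^r$ and subspaces $V_1,V_2,V_3$ of $t^{-1}L/L$, let $L^i\subseteq t^{-1}L$ be the preimage of $V_i$. Since each $c_i$ is a peak of $U$, there is a chain with
\[
 \tL_b=L^i\ \text{ for } b\in E_i,\qquad \tL_{c_1}=\tL_{c_2}=\tL_{c_3}=L .
\]
Call it a \emph{star chain}. For a star chain, the terms of the intersection in \eqref{eq:tilde} with $b\notin C(J,U)$ contain $t^{-1}L$, so
\begin{equation}\label{eq:star}
 \tL_J=\bigcap_{b\in C(J,U)}\tL_b .
\end{equation}

Take $r=2$ and three distinct lines $V_i$, and let $u=\mu(L_\bullet)$ for this star chain. Then $u$ is a double dimer, by Lemma~\ref{lem:nested}, and it lies in $\val(R_2\smallsetminus0)$, by Theorem~\ref{thm:JKS}(\ref{it:JKS1}). By \eqref{eq:star}, we have $\tL_J=L^i$ if $C(J,U)\subseteq E_i$, and $\tL_J=L$ if there is no such $i$. So Lemma~\ref{lem:nested} leaves two possibilities for an edge $e$.
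\begin{itemize}
\item[(a)] $u(e)=2m_U(e)$, and the lattices on the two sides of $e$ are equal.
\item[(b)] $u(e)=1$, and these lattices are $L$ and $L^i$, for some $i$.
\end{itemize}
This gives the stated values on boundary edges. The index $i$ in (b) is constant along each curve, since all other edges at a node of the curve are of type (a). Hence $u$ has three paths, and the $i$th joins $e_{c_i+1}$ to $e_{c_{i+1}}$. The faces $B_{c_1},B_{c_2},B_{c_3}$ are on the same side of every curve, so they can be joined by crossing only edges of type (a). For each $i$, the same is true of the faces $B_b$ with $b\in E_i$.

By Theorems~\ref{thm:RW}(\ref{it:RW3}) and~\ref{thm:JKS}(\ref{it:JKS1}), $\NO(G)$ is the convex hull of the points $\mu(L_\bullet)/r$, for chains of all ranks $r$. Write $u/2$ as a convex combination of such points, with positive coefficients. We must show that they all equal $u/2$.

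Let $L_\bullet$ be one of the chains involved and $\mu=\mu(L_\bullet)$. As $0\leq\mu(e)\leq r$ for all chains, we must have $\mu(e)=r\,m_U(e)$ on every edge of type (a). By Lemma~\ref{lem:nested}, the lattice $\tL_J$ does not change across such edges. Hence $\tL_b$ is constant on $\{c_1,c_2,c_3\}$ and on each $E_i$. As $c_i+1\in U$, we also have $\tL_{c_i}\subseteq\tL_{c_i+1}\subseteq t^{-1}\tL_{c_i}$. Thus $L_\bullet$ is a star chain.

Now, by \eqref{eq:star} and the definition of a triangle, for $b\in E_i$ and $\{i,j,l\}=\{1,2,3\}$,
\[
 \dim V_i=\vol\tL_{B_b}-\vol\tL_{B_{c_1}},\qquad
 \dim (V_j\cap V_l)=\vol\tL_{J_i}-\vol\tL_{B_{c_1}} .
\]
So $\frac1r\dim V_i$ and $\frac1r\dim(V_j\cap V_l)$ are fixed affine functions of $\mu/r$, which take the values $\frac12$ and $0$ at $u/2$. It follows that $V_j\cap V_l=0$ for every chain in the combination. Then $\frac1r(\dim V_j+\dim V_l)\leq1$, with average $1$, so equality always holds. Therefore $\dim V_i=r/2$, for all $i$. By \eqref{eq:star}, $\vol\tL_J-\vol L$ is $r/2$ if $C(J,U)$ lies in a single arc $E_i$, and is $0$ otherwise. Hence $\mu/r=u/2$, as required.
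\end{proof}

\section{Splitting double dimers}\label{sec:dimers}

In this section, we show that triangles are the only obstruction in degree two.

\subsection{Reduced double dimers}

The \emph{type} of a double dimer $u$ consists of its values on the boundary edges, together with the pairing of boundary edges given by its paths. Let $o(u)$ be the number of loops of $u$, and let $\cV\subseteq\CC[\MM]$ be the span, over all types $\tau$, of the sums
\[
 \sum_{u\text{ of type }\tau}2^{o(u)}x^u .
\]

A \emph{splitting} of $u$ is an ordered pair of matchings with $u=m+m'$. To give one is to choose, on each curve, which of the two alternating sets of edges belongs to $m$. For a path, the choice is determined by its effect on one end edge. The colours of the two end nodes then determine the effect on the other end edge. So the number of splittings with $(\partial m,\partial m')=(I,I')$ is either $2^{o(u)}$ or $0$, according to the type of $u$. Thus $R_2\subseteq\cV$, as in \cite{Lam}.

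For an interior face $J$, let $\Gamma(J)$ be the set of paths of $u$ that contain an incoming edge of $J$. We say that $u$ is \emph{reduced} if $|\Gamma(J)|\geq2$ for every $J$ at which $u$ is lowerable.

\begin{lemma}\label{lem:reduced}
Every minimal exponent of an element of $\cV$ is reduced.
\end{lemma}

\begin{proof}
Suppose that $u$ is lowerable at $J$, with $|\Gamma(J)|\leq1$. Each node of $J$ lies on an incoming edge of $J$, and $u$ is positive on that edge. So a path through the node contains that edge. Hence the paths not in $\Gamma(J)$ avoid the nodes of $J$, and they are also paths of the double dimer $u-y_J$. At most two path ends remain, so $u-y_J$ has the same type as $u$. Therefore any element of $\cV$ that has $u$ as an exponent also has the smaller exponent $u-y_J$.
\end{proof}

\subsection{Colouring the paths around a region}

The paths of $u$ cut the disc into \emph{regions}. The regions are the vertices of a tree, whose edges are the paths. The paths bounding a region $z$ are cyclically ordered, and they include $\Gamma(J)$, for every interior face $J$ in $z$.

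\begin{lemma}\label{lem:colour}
Suppose that $\cS$ contains no triangle. Let $u$ be a reduced double dimer and $z$ be one of its regions. Then the paths bounding $z$ can be coloured with two colours, so that $\Gamma(J)$ contains both colours for every face $J$ in $z$ at which $u$ is lowerable.
\end{lemma}

\begin{proof}
Call such faces $J$ \emph{critical}. Partition the paths bounding $z$ into cyclic intervals, so that no $\Gamma(J)$, for $J$ critical, lies in a single interval. The partition into singletons has this property, because $u$ is reduced. Choose such a partition $T_1,\dots,T_s$ with $s$ minimal. If $s\leq2$, then we are done, so suppose that $s\geq3$. By minimality, for each $a\in\ZZ_s$, there is a critical face $K_a$ such that
\begin{equation}\label{eq:cycle}
 \Gamma(K_a)\subseteq T_a\cup T_{a+1}\quad\text{and}\quad\Gamma(K_a)\text{ meets both $T_a$ and $T_{a+1}$.}
\end{equation}
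We will show that $K_2,K_s,K_1$ form a triangle.

\medskip\noindent\emph{Step 1: a family of matchings.}
The arrows across successive edges of a path cross it in alternating directions. Choose a splitting $u=m+m'$ in which, on every path, $m$ has the edges whose arrows point away from the side containing $z$. The choice on loops is arbitrary. For a set $T$ of paths bounding $z$, let $m^T$ be obtained from $m$ by making the other choice on the paths in $T$.

We claim that $m^T$ can only be lowerable at critical faces $J$ with $\Gamma(J)\subseteq T$. Indeed, if $m^T$ is lowerable at $J$, then so is $u$, and hence $|\Gamma(J)|\geq2$. Suppose that $J$ is in a region $z'\neq z$. Only one path bounding $z'$ separates $z'$ from $z$, so there is a $\gamma\in\Gamma(J)$ that does not. Then $\gamma\notin T$, and the incoming edges of $J$ on $\gamma$ point to the side containing $z$. So they are not in $m^T$, which is a contradiction. If $J$ is in $z$, then any $\gamma\in\Gamma(J)\smallsetminus T$ gives the same contradiction.

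In particular, if $|T|\leq1$, then $m^T$ is nowhere lowerable. So $m=m_U$, for $U=\partial m$, by Theorem~\ref{thm:RW}(\ref{it:RW1}). As this holds for every choice on the loops, $u$ has no loops.

\medskip\noindent\emph{Step 2: contact sets.}
Let $h=\kappa(-,U)$, which is a height function of $m$ with boundary profile $p_U$. For a path $\gamma$ bounding $z$, let $Y_\gamma$ be the set of faces that $\gamma$ separates from $z$, and set $E_\gamma=\{b\in\ZZ_n: B_b\in Y_\gamma\}$. Write $Y_T$ and $E_T$ for the unions over $\gamma\in T$. Then $m^T$ has height function $h-\one_{Y_T}$, with boundary profile $p_U+\one_{E_T}$. Applying \eqref{eq:minimal} and \eqref{eq:raise} with $T=\{\gamma\}$, we obtain
\begin{equation}\label{eq:behind}
 Y_\gamma=\{J\in\cS: C(J,U)\subseteq E_\gamma\}.
\end{equation}

Now let $J$ be critical and take $T=\Gamma(J)$. Every incoming edge of $J$ either has $u(e)=2$ or lies on a path in $T$, so $m^T$ is lowerable at $J$. The matching $m^T-y_J$ has a height function with boundary profile $p_U+\one_{E_T}$ and value $h(J)-1$ at $J$. So \eqref{eq:minimal} and \eqref{eq:raise} give $C(J,U)\subseteq E_T$.

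On the other hand, let $\gamma\in\Gamma(J)$ and let $e$ be an edge of $\gamma$ with $e^+=J$. Then $e^-\in Y_\gamma$ and $m(e)=0$, that is, $\kappa(e^-,U)=\kappa(J,U)+m_*(e)$. Together with \eqref{eq:adjacent}, this implies $C(e^-,U)\subseteq C(J,U)$. Using \eqref{eq:behind}, we conclude that
\begin{equation}\label{eq:contact}
 C(J,U)\subseteq E_{\Gamma(J)}\quad\text{and}\quad C(J,U)\text{ meets $E_\gamma$, for each }\gamma\in\Gamma(J).
\end{equation}

\medskip\noindent\emph{Step 3: peaks.}
Each $E_\gamma$ is a cyclic interval $[a,a'-1]$, where $e_a$ and $e_{a'}$ are the ends of $\gamma$. Since $p_U$ and $p_U+\one_{E_\gamma}$ are both profiles, $a\in U$ and $a'\notin U$. If the interval for the next path around $z$ starts at $a''$, then $a''\in U$. So $U$ has a peak in the gap $[a',a''-1]$ between the two intervals.

Hence we can choose peaks $c_1,c_2,c_3$ of $U$ for which the arcs of Definition~\ref{def:triangle} satisfy
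\[
 E_{T_1}\subseteq E_1,\qquad E_{T_2}\subseteq E_2,\qquad E_{T_3}\cup\dots\cup E_{T_s}\subseteq E_3 .
\]
By \eqref{eq:cycle} and \eqref{eq:contact}, $(J_1,J_2,J_3)=(K_2,K_s,K_1)$ is a triangle, contrary to assumption.
\end{proof}

\begin{proposition}\label{prop:split}
If $\cS$ contains no triangle, then every reduced double dimer has the form $m_I+m_{I'}$.
\end{proposition}

\begin{proof}
Let $u$ be reduced. For each region $z$, colour the paths bounding $z$ as in Lemma~\ref{lem:colour}. We choose a splitting $u=m+m'$ with the following property for every $z$: the edges whose arrows point into $z$ belong to $m$ on the paths of one colour, and to $m'$ on the paths of the other colour. To do so, work outwards from one vertex of the tree of regions. On reaching a new region, the choice has been made on exactly one of its bounding paths, and this determines which colour goes with $m$. On loops, make any choice.

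If $u$ is lowerable at $J$, then $\Gamma(J)$ contains both colours. So $J$ has an incoming edge that is not in $m$ and another that is not in $m'$. Thus neither $m$ nor $m'$ is lowerable anywhere, and Theorem~\ref{thm:RW}(\ref{it:RW1}) applies.
\end{proof}

\begin{corollary}\label{cor:straighten}
Suppose that $\cS$ contains no triangle. Let $\mu\in\MM$ and $f\in\cV$, with all exponents of $f$ strictly greater than $\mu$. Then $f$ is a linear combination of products $\Delta_I\Delta_{I'}$ with $m_I+m_{I'}>\mu$.
\end{corollary}

\begin{proof}
If $f\neq0$, then let $u$ be a minimal exponent. By Lemma~\ref{lem:reduced} and Proposition~\ref{prop:split}, $u=m_I+m_{I'}$, for some $I,I'$. Subtracting a multiple of $\Delta_I\Delta_{I'}\in\cV$ removes the exponent $u$ and changes only the terms with exponents greater than $u$. There are finitely many double dimers, so this process terminates.
\end{proof}

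\section{A bracket on the network chart}\label{sec:bracket}

We now construct a skew form on $\MM$ and use it to extend the results of Section~\ref{sec:dimers} to all degrees.

\subsection{The skew form}

At each node $v$, mark one corner, that is, one of the incident faces. Starting from this corner and following the arrows around $v$, list the edges at $v$ as $a_1,\dots,a_d$. Define
\[
 \omega_v(\mu,\mu')=\sum_{i>j}\bigl(\mu(a_i)\mu'(a_j)-\mu(a_j)\mu'(a_i)\bigr).
\]
For a face $J$, let $q_J$ be the number of its corners at nodes and $q'_J$ be the number of its marked corners. Set $\phi_J=2q'_J-q_J+2$ and $\phi(\mu)=\sum_J\phi_J\wt(\mu)(J)$. Our skew form is
\[
 \Lambda(\mu,\mu')=\sum_v\omega_v(\mu,\mu')-\phi(\mu)\deg\mu'+\phi(\mu')\deg\mu .
\]
It gives a bracket on $\CC[\MM]$, which is a derivation in each argument, by
\[
 \{x^\mu,x^{\mu'}\}=\Lambda(\mu,\mu')\,x^{\mu+\mu'} .
\]

\begin{lemma}\label{lem:nondeg}
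If $d\in\MM_+$ is non-zero, then so is the linear function $\Lambda(-,d)$.
\end{lemma}

\begin{proof}
Let $J$ be an interior face and $\deg\mu=0$. Let $v$ be a node of $J$. If the corner of $J$ at $v$ is unmarked, then $y_J(a_i)=1$ and $y_J(a_{i+1})=-1$, for some $i$, and we find $\omega_v(y_J,\mu)=-\mu(a_i)-\mu(a_{i+1})$. If it is marked, then $y_J(a_d)=1$ and $y_J(a_1)=-1$, and we find $\omega_v(y_J,\mu)=-\mu(a_d)-\mu(a_1)$, because $\sum_i\mu(a_i)=0$. So $\Lambda(y_J,\mu)$ is $-2$ times the sum of $\mu$ over the edges of $J$. In particular, $\Lambda(y_J,y_K)=-2b_{JK}$, for every face $K$. The result follows from Theorem~\ref{thm:JKS}(\ref{it:JKS3}).
\end{proof}

\begin{lemma}\label{lem:bracket}
For all $I,I'$, we have $\{\Delta_I,\Delta_{I'}\}\in\cV$.
\end{lemma}

\begin{proof}
Let $u=m+m'$ be a splitting of a double dimer. For a curve $\gamma$ of $u$, let $Z_\gamma$ be the set of faces on the side of $\gamma$ that does not contain $B_0$. Then
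\[
 \wt(m)-\wt(m')=\sum_\gamma\epsilon_\gamma\one_{Z_\gamma},
\]
where the sign $\epsilon_\gamma=\pm1$ records the choice made on $\gamma$. If a node $v$ is on no curve, then $\omega_v(m,m')=0$. If $v$ is on $\gamma$, with $a_i\in m$ and $a_j\in m'$, then $\omega_v(m,m')$ is $1$ when $i>j$ and $-1$ when $i<j$. The first case occurs exactly when the marked corner is on the side of $\gamma$ where $\wt(m)-\wt(m')$ is larger. So, if $\gamma$ has $\nu$ nodes, of which $\nu'$ have their marked corner in $Z_\gamma$, then $\gamma$ contributes $\epsilon_\gamma(2\nu'-\nu)$ to $\sum_v\omega_v(m,m')$.

Let $n_0$ and $n_1$ be the numbers of nodes and edges strictly on the $Z_\gamma$ side of $\gamma$, and let $\beta_\gamma$ be the number of boundary edges among the latter. Euler's formula and a count of corners give
\[
 n_0-n_1+|Z_\gamma|=1,\qquad \sum_{J\in Z_\gamma}q_J=\nu+2n_1-\beta_\gamma,\qquad \sum_{J\in Z_\gamma}q'_J=\nu'+n_0 .
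\]
Hence $2\nu'-\nu=\sum_{J\in Z_\gamma}\phi_J-2-\beta_\gamma$, and so
\begin{equation}\label{eq:topological}
 \Lambda(m,m')=-\sum_\gamma\epsilon_\gamma(2+\beta_\gamma).
\end{equation}

The coefficient of $x^u$ in $\{\Delta_I,\Delta_{I'}\}$ is the sum of \eqref{eq:topological} over the splittings with boundary values $(I,I')$. The terms for loops cancel in pairs. For a path $\gamma$, both $\beta_\gamma$ and $\epsilon_\gamma$ are determined by $I$, $I'$ and the ends of $\gamma$. So this coefficient is $2^{o(u)}$ times a function of the type of $u$, as required.
\end{proof}

\subsection{From degree two to all degrees}

A product $\Delta_{I_1}\cdots\Delta_{I_r}$ will be called a \emph{Pl\"ucker monomial}, with \emph{leading exponent} $m_{I_1}+\dots+m_{I_r}$. All its other exponents are greater than this one.

\begin{lemma}\label{lem:leibniz}
Suppose that $\cS$ contains no triangle, and let $g$ be a Pl\"ucker monomial with leading exponent $\mu$. Then, for any $I$,
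\[
 \{\Delta_I,g\}-\Lambda(m_I,\mu)\,\Delta_I\,g
\]
is a linear combination of Pl\"ucker monomials with leading exponents strictly greater than $m_I+\mu$.
\end{lemma}

\begin{proof}
By the Leibniz rule, we may assume that $g$ is a single minor. Then the expression lies in $\cV$, by Lemma~\ref{lem:bracket}. Its exponents are all at least $m_I+\mu$, and the terms with exactly this exponent cancel. So Corollary~\ref{cor:straighten} applies.
\end{proof}

\begin{proposition}\label{prop:cone}
Suppose that $\cS$ contains no triangle. Then every minimal exponent of an element of $R$ lies in the real cone spanned by the $m_I$.
\end{proposition}

\begin{proof}
This cone has full dimension, by Theorem~\ref{thm:JKS}(\ref{it:JKS2}). Let $\lambda$ be a linear function that is non-negative on the cone and defines a facet, so that $\ker\lambda$ is spanned by some of the $m_I$. We must show that $\lambda(w)\geq0$, for every minimal exponent $w$ of every $f\in R$.

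A Pl\"ucker monomial whose leading exponent is not $\leq w$ has no exponents $\leq w$. So such monomials may be discarded from $f$, and $w$ remains a minimal exponent. It is therefore enough to prove the following statement, for each finite subset $D\subseteq\MM_+$ that is downward closed in $\MM_+$.
\begin{itemize}
\item[$(*_D)$] If $w$ is a minimal exponent of $f$, and $f$ is a linear combination of Pl\"ucker monomials with leading exponents in $w-D$, then $\lambda(w)\geq0$.
\end{itemize}
We use induction on $|D|$. If $D$ is empty, then there is nothing to prove. Otherwise, let $d$ be maximal in $D$ and set $D'=D\smallsetminus\{d\}$, which is again downward closed. If no monomial with leading exponent $w-d$ occurs in $f$, then $(*_{D'})$ applies. So we may assume that one does, and hence that $\lambda(w-d)\geq0$. If $\lambda(d)\geq0$, then we are done.

Suppose, then, that $\lambda(d)<0$, so that $\MM\otimes\RR=\ker\lambda\oplus\RR d$. The function $\Lambda(-,d)$ vanishes at $d$ and is non-zero, by Lemma~\ref{lem:nondeg}. So there is an $I$ with
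\[
 \lambda(m_I)=0\quad\text{and}\quad\Lambda(m_I,d)\neq0 .
\]
Set $w'=m_I+w$ and
\[
 f'=\{\Delta_I,f\}-\Lambda(m_I,w-d)\,\Delta_I f .
\]
If $m$ is an exponent of $\Delta_I$ and $\mu$ is an exponent of $f$, with $m+\mu\leq w'$, then $\mu=w$ and $m=m_I$. So $f'$ has no exponent less than $w'$, and the coefficient of $x^{w'}$ in $f'$ is $\Lambda(m_I,d)$ times the coefficient of $x^w$ in $f$. Thus $w'$ is a minimal exponent of $f'$.

Now let $g$ be one of the monomials in $f$, with leading exponent $w-d_1$, where $d_1\in D$. By Lemma~\ref{lem:leibniz}, its contribution to $f'$ is $\Lambda(m_I,d-d_1)\Delta_Ig$, plus Pl\"ucker monomials with leading exponents strictly greater than $w'-d_1$. The first term vanishes unless $d_1\in D'$. Among the other monomials, we discard those whose leading exponent is not $\leq w'$. The remaining ones have leading exponent $w'-d_2$, with $0\leq d_2<d_1$, and so $d_2\in D'$. Hence $(*_{D'})$ gives $\lambda(w')\geq0$. Since $\lambda(w')=\lambda(w)$, this proves $(*_D)$.
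\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is no triangle. Since $\val(f)$ is a minimal exponent of $f$, Lemma~\ref{lem:reduced} and Proposition~\ref{prop:split} give (\ref{it:two}). Likewise, Proposition~\ref{prop:cone} gives (\ref{it:hull}), and hence (\ref{it:lattice}).

If there is a triangle, then Proposition~\ref{prop:vertex} gives a non-integral vertex $\frac12\val(f)$, with $f\in R_2$. So (\ref{it:lattice}) and (\ref{it:hull}) fail. This vertex is not of the form $\frac12(m_I+m_{I'})$, so (\ref{it:two}) also fails.
\end{proof}

\section{Consequences and examples}\label{sec:cons}

\subsection{Faces and Gr\"obner degenerations}

The map $m\mapsto\one_{\partial m}$ extends to an affine map from $\NO(G)$ to $[0,1]^n$, whose $b$th coordinate is either $\mu(e_b)$ or $1-\mu(e_b)$. For disjoint $S,A\subseteq[n]$, with $|S|=k-3$ and $|A|=6$, let $\NO(G;S,A)$ be the face on which this map takes the value $1$ on $S$ and $0$ outside $S\cup A$. Its lattice points are the $m_I$ with $S\subseteq I\subseteq S\cup A$, so it corresponds to a coordinate copy of $\Gr(3,6)$ in $\Gr(k,n)$.

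\begin{corollary}\label{cor:faces}
$\NO(G)$ is a lattice polytope if and only if all the faces $\NO(G;S,A)$ are.
\end{corollary}

\begin{proof}
Faces of lattice polytopes are lattice polytopes. Conversely, if $\NO(G)$ is not a lattice polytope, then there is a triangle. The vertex in Proposition~\ref{prop:vertex} lies in $\NO(G;S,A)$, for $A=\bigcup_i\{c_i,c_i+1\}$ and $S=U\smallsetminus A$.
\end{proof}

Order the monomials of each degree in the Pl\"ucker variables by the valuations of their images in $R$. The lowest order parts of the elements of the Pl\"ucker ideal generate an initial ideal, as in \cite{Bo}. Let $X_G$ be the projective scheme that it defines, which is a flat limit of $\Gr(k,n)$.

\begin{corollary}\label{cor:groebner}
$X_G$ is irreducible and generically reduced if and only if $\cS$ contains no triangle.
\end{corollary}

\begin{proof}
As $X_G$ is a flat limit of $\Gr(k,n)$, its irreducible components have dimension $k(n-k)$. Its degree is that of $\Gr(k,n)$. This is the normalised volume of $\NO(G)$, because $r\,\NO(G)$ has $\dim R_r$ lattice points. The initial ideal vanishes under the substitution $\Delta_I\mapsto x^{m_I}$, so $X_G$ contains the toric variety parametrised by these monomials. By Theorem~\ref{thm:JKS}(\ref{it:JKS2}), that variety has dimension $k(n-k)$, and its degree is the normalised volume of $\Pl(G)$. So it is the only component of $X_G$, and has multiplicity one, precisely when $\Pl(G)=\NO(G)$.
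\end{proof}

\subsection{Ears}

For $b\in\ZZ_n$, call the label $H_b=\{b\}\cup[b+2,b+k]$ an \emph{ear}.

\begin{lemma}\label{lem:ears}
If $3\leq k\leq n-3$, then any three distinct ears in $\cS$ form a triangle.
\end{lemma}

\begin{proof}
The ears $H_b$ and $H_{b+1}$ are not weakly separated. So the three ears are $H_{c_1},H_{c_2},H_{c_3}$, for pairwise non-adjacent $c_i$, and we can choose a $k$-subset $U$ with peaks at all three positions. Let $c$ be one of them. The set $C(B_c,U)$ is an interval $[c-\alpha,c+\beta]$, where $\alpha\geq1$ is the length of the run of non-elements of $U$ ending at $c$, and $\beta\geq1$ is the length of the run of elements starting at $c+1$. This interval contains no other peak. Up to a constant, the profile of $H_c$ is that of $B_c$ lowered by $1$ at $c$, so $C(H_c,U)=C(B_c,U)\smallsetminus\{c\}$. This lies in the two arcs adjacent to $c$ and meets both.
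\end{proof}

\begin{corollary}\label{cor:rare}
Fix $k\geq3$. Among all maximal weakly separated collections of $k$-subsets of $[n]$, the proportion for which $\NO(G)$ is a lattice polytope is $O(n^{-3})$.
\end{corollary}

\begin{proof}
Say that a label \emph{separates} $b$ if it contains exactly one of $b,b+1$. Let $\pi_b$ replace $b+1$ by $b$ in each label that has a peak at $b$, and fix all other labels. Then $\pi_b$ preserves weak separation. Indeed, its effect on the differences $J\smallsetminus J'$ and $J'\smallsetminus J$ is to leave them alone, to delete $b$ and $b+1$, or to exchange one of $b,b+1$ for the other when only one occurs.

Also, $\pi_b$ identifies at most one pair of labels in $\cS$. For suppose that $\cS$ contains $X\cup\{a\}$ and $X'\cup\{a\}$, for both $a=b$ and $a=b+1$, with $X\neq X'$. Take $x\in X\smallsetminus X'$ and $x'\in X'\smallsetminus X$. By symmetry, we may assume that $b,b+1,x,x'$ are in cyclic order. Then $X\cup\{b\}$ and $X'\cup\{b+1\}$ are not weakly separated.

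Maximal collections are those of the largest size, $k(n-k)+1$ \cite{OPS}. So $\pi_b\cS\cup\{B_b\}$ is a maximal collection, and it contains $\pi_bB_b=H_b$.

Now suppose that $n$ is large and that $\cS$ contains no triangle, so that it has at most two ears. Each label separates at most $2k$ positions, so at least $n/2$ positions are separated by at most $4k^2$ labels. The number of triples of pairwise non-adjacent positions of this kind is at least a constant times $n^3$. For each such triple, apply the above operation at the three positions in turn. The result $\cS'$ contains the three corresponding ears, because $H_b$ has peaks only at $b\pm1$.

In both $\cS$ and $\cS'$, the number of labels separating one of the three positions is bounded in terms of $k$, and the other labels are unchanged. So $\cS'$ has boundedly many ears, and determines the triple up to boundedly many choices. Given the triple, each label of $\cS$ is recovered from a label of $\cS'$ by undoing some of the three replacements, which again leaves boundedly many choices for $\cS$. Hence the number of all collections is at least a positive constant, depending on $k$, times $n^3$ times the number without a triangle.
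\end{proof}

\subsection{Examples}

If $k=2$ or $n-k=2$, then no $k$-subset has three peaks. So Theorem~\ref{thm:main} recovers the integrality proved in \cite{NU,BFFHL}.

\begin{example}\label{ex:three}
When $k=3$, the peaks of $U=\{u_1,u_2,u_3\}$ must be the positions $u_i-1$. Thus a triangle consists of three labels $\{x_i,y_i,z_i\}$, for $i\in\ZZ_3$, with
\[
 u_i<x_i<u_{i+1}<y_i<z_i\leq u_{i+2}
\]
in cyclic order. For $n=6$, the triangles are $\{245,146,236\}$ and $\{356,125,134\}$. Each lies in just one maximal collection, in agreement with the two non-integral bodies in \cite[\S9]{RW}.

For $n=7$, we may rotate so that $U=135$. Then a triangle consists of $245$, one of $146,147,467$ and one of $236,237$. Completing these triples gives six collections up to rotation. For five of them, the interior labels are $245,467,237$ together with one of
\begin{gather*}
 \{247,267,457\},\quad\{147,247,457\},\quad\{236,246,267\},\\
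 \{246,247,267\},\quad\{147,246,247\},
\end{gather*}
and for the sixth they are $126,146,156,236,245,246$. So $42$ of the $259$ collections give non-integral bodies.
\end{example}

\begin{remark}
A computer count quoted in \cite[\S9]{RW} gives $43$ here, rather than $42$. Independently of Theorem~\ref{thm:main}, the number must be divisible by $7$. Indeed, the description of the values in Theorem~\ref{thm:JKS}(\ref{it:JKS1}) is invariant under rotation, and $\ZZ_7$ acts freely on the collections, since six interior labels cannot form a union of orbits.
\end{remark}

\begin{remark}
Although Definition~\ref{def:triangle} quantifies over all $U$, the criterion can be tested in time polynomial in $n$. Fix the labels $J_i$, the positions $c_i$ and the three values $\kappa_i=\kappa(J_i,U)$. Then $p_U$ is a lattice path with three prescribed peaks, lying weakly above each $p_{J_i}-\kappa_i$ and meeting it in exactly the two prescribed arcs. The existence of such a path can be decided in one pass through the positions, recording the current height and which of the six required contacts have occurred.
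\end{remark}

\end{document}
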